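\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Threshold and frequency of the dark soliton trains emitted by a potential step\\ in a polariton condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain analytically the dark soliton train emitted by a potential step in a one-dimensional exciton-polariton condensate. For a step much wider than the healing length, the modulation equations have exactly one steady train at each allowed frequency, and the emitted wave does not depend on the shape of the step. When a step $U$ is switched on in a lossless condensate of chemical potential $\mu$, the train exists above $U_c\simeq0.612\,\mu$. Its frequency $\nu$ increases strictly with $U$ and obeys $U-U_c<h\nu<U-\mu/3$. We also derive the critical power of a saturating pump focused on the step and, for decoupled spin components, the window in which only half-solitons are emitted.
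\end{abstract}

\maketitle

\emph{Introduction}.--
A one-dimensional superfluid driven past an obstacle above its critical velocity sheds dark solitons \cite{Hakim,Engels}. Exciton-polariton condensates \cite{Kasprzak} can put this effect to use, since they can be confined in wires \cite{Wertz} and controlled by light and by gates. Building on Ref.~\cite{Piston}, Pinsker and Flayac \cite{PF} showed numerically that a potential step emits a soliton train whose frequency rises with the step height and falls with the pump power, and that a spin imbalance produces trains of half-solitons. They estimated the threshold, for a lossless condensate, as a density ratio $0.6404$ across the step. They did not derive the frequency. Later work on polariton trains \cite{Opala} and on periodic soliton emission in atomic gases \cite{deNova} also obtained the frequency numerically.

The closest analytical result is that of Leszczyszyn, El, Gladush and Kamchatnov \cite{LEGK}, who adapted the method of Grimshaw and Smyth \cite{GS} to a wide barrier. They take the flow to be free of waves over the whole barrier and attach a truncated dispersive shock to its foot. The resulting emission rate compares well with simulations, but we shall see that this junction violates one of the averaged conservation laws. Steady modulation theory has also been applied to standing polariton patterns \cite{Larre}, which have zero frequency.

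In this letter we solve the modulation equations on the step itself, with all their conservation laws. We find where the train is born and obtain its threshold, frequency and waveform. We then apply this solution to optical, electric and polarization control. The modulation equations are the usual leading-order description of a wide step, and our statements on trains are proved for these equations. The proofs are in the supplemental material below.

\emph{The model}.--
We start from the equations of Ref.~\cite{PF} for the two spin components and the reservoir,
\begin{align}
i\hbar\partial_t\psi_\pm&=\Big[-\frac{\hbar^2\partial_x^2}{2m}+V+\alpha_1(|\psi_\pm|^2+n_R)+\alpha_2|\psi_\mp|^2+\frac{i\hbar}{2}(\gamma n_R-\Gamma)\Big]\psi_\pm-\frac{H_x}{2}\psi_\mp,\label{spinor}\\
\partial_tn_R&=P(x)-(\Gamma_R+\gamma n)\,n_R,\qquad n=|\psi_+|^2+|\psi_-|^2 .
\end{align}
The potential $V$ vanishes for $x\le0$, decreases smoothly and strictly on $0<x<w$, and equals $-U$ for $x\ge w$. The linearly polarized state $\psi_\pm=\psi/\sqrt2$ obeys a scalar equation with coupling $g=(\alpha_1+\alpha_2)/2$. We set $\hbar=m=g=1$.

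We assume that $w$ is large compared with the healing length $\xi$ and small compared with the lengths over which gain and loss act. We also neglect the reservoir blueshift $\alpha_1n_R$. On the step we then have
\begin{equation}
i\partial_t\psi=-\tfrac12\partial_x^2\psi+(|\psi|^2+V)\psi .\label{GP}
\end{equation}
A uniform flow with velocity $u$ and sound speed $c=\sqrt n$ has Riemann invariants $\lambda_\pm=u/2\pm c$, current $uc^2$ and Bernoulli energy $u^2/2+c^2$. At a given energy $\mu$ the current is at most $(2\mu/3)^{3/2}$, and this value is reached when $u=c$.

A soliton train is labeled by four numbers $\lambda_1<\lambda_2<\lambda_3<\lambda_4$. Let the intervals $G_1=[\lambda_1,\lambda_2]$ and $G_2=[\lambda_3,\lambda_4]$ have centers $b_j$ and half-widths $d_j$. The density and the current are \cite{Kamchatnov}
\begin{equation}
n=(d_2-d_1)^2+4d_1d_2\,{\rm sn}^2\big[\rho(x-vt),M\big],\qquad j=vn+(b_2-b_1)(d_2^2-d_1^2),\label{wave}
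\end{equation}
where $v=b_1+b_2$, $\rho^2=(\lambda_4-\lambda_2)(\lambda_3-\lambda_1)$ and $M=4d_1d_2/\rho^2$. The wavelength is $L=2K(M)/\rho=2\pi/k$, and $\omega=kv=2\pi\nu$. Slow modulations obey Whitham's equations \cite{Forest,Pavlov,Kamchatnov}
\begin{equation}
\partial_t\lambda_i+v_i\,\partial_x\lambda_i=-\tfrac12V'(x),\qquad v_i=v-\frac{L}{2\partial_iL},\label{Whitham}
\end{equation}
with $\partial_i=\partial/\partial\lambda_i$. To this order the source term is linear in $V'$, so it is fixed by the case of a uniform force. Such a force accelerates any solution rigidly, and a boost by a velocity $\delta$ shifts each $\lambda_i$ by $\delta/2$.

We shall use the conservative form of Eq.~(\ref{Whitham}) \cite{FFM,DN}. Define
\begin{equation}
R^2=\prod_i(\lambda-\lambda_i),\quad \langle f\rangle_j=\frac1L\int_{G_j}\frac{f\,d\lambda}{|R|},\quad
p=\lambda^2-v\lambda-\langle\lambda^2-v\lambda\rangle_1,\quad q=\tfrac12(R^2)'+vp,
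\end{equation}
and, with $a_j=\langle\lambda\rangle_j$ and $\bar n=I_1+I_2$,
\begin{align}
I_j&=(-1)^j\frac4k\langle\lambda p\rangle_j, & F_j&=(-1)^j\frac4k\langle\lambda q\rangle_j,\nonumber\\
u_{1,2}&=2(v-a_{2,1}), & \mu_{1,2}&=\bar n+2\langle(\lambda-v)^2\rangle_{2,1}.\label{streams}
\end{align}
These quantities are combinations of complete elliptic integrals. Here $\bar n$ is the mean density and $F_1+F_2$ is the mean current. One has (Sec.~S1)
\begin{equation}
\partial_tI_j+\partial_xF_j=0,\qquad \partial_tu_j+\partial_x(\mu_j+V)=0,\qquad \omega=\mu_2-\mu_1 .\label{cons}
\end{equation}
The train thus consists of two interpenetrating streams, which we call the pool ($j=1$) and the jet ($j=2$). They correspond to the split Fermi seas of generalized hydrodynamics \cite{Doyon,Bettelheim}. The last equation in (\ref{cons}) is the Josephson-Anderson relation \cite{Anderson}.

\emph{Soliton train generation}.--
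We look for steady solutions of Eq.~(\ref{Whitham}) with $\omega>0$. The flow arrives from the left with current $J>0$, free of waves and at most sonic. It joins a modulated train continuously at some point $x_*$.

For $\mu>\frac32J^{2/3}$, let $(u,c)$ be the supersonic flow with current $J$ and energy $\mu$, and put
\begin{equation}
\omega_m(\mu)=\max_{k>0}\Big[uk-k\sqrt{c^2+k^2/4}\Big].
\end{equation}
This is the cutoff frequency known from acoustic black holes \cite{Macher}. It increases from $0$ to $\infty$ with $\mu$. Our central result, proved in Sec.~S2, is the following.

\emph{A steady train exists if and only if the flow is sonic at the top of the step, with energy $\mu_L=\frac32J^{2/3}$, and $0<\omega<\omega_m(\mu_L+U)$. For each such $\omega$ it is unique. It is born with zero amplitude at the point where $\omega_m(\mu_L-V(x_*))=\omega$. For $x>x_*$ it is the only solution of}
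\begin{equation}
F_1=0,\qquad F_2=J,\qquad \mu_2=\mu_L-V(x),\qquad kv=\omega .\label{main}
\end{equation}
\emph{Its characteristic velocities satisfy $v_1<0<v_2,v_3,v_4$.}

The picture is that of a waterfall. The jet runs down the slope and enters a pool whose shore lies at $x_*$. No particles cross the shore in the pool stream, which is why $F_1=0$. The wave that leaves the step follows from Eq.~(\ref{main}) with $V=-U$, so it does not depend on the shape of $V$.

Only one characteristic returns to the step from the right. One downstream condition is therefore needed to fix $\omega$. In Ref.~\cite{LEGK} the wave-free flow, which has $F_1=0$, is joined directly to a wave with $v_2=0$. Such a wave has $F_1<0$ (Sec.~S1), so the pool flux is not conserved at that junction.

\emph{Optical control}.--
Consider a pump spot of size $\sigma$ focused on the step, with $w\ll\sigma\ll c/\Gamma$. We take the gain to be saturated, $\gamma n\gg\Gamma_R$, so that every pumped particle enters the condensate. Let $P_L$ and $P_R$ be the integrals of $P$ on the two sides of the step. As in a nozzle, we impose that the flow leaves each edge of the spot at a sonic point. For the train this means $v_1=0$.

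The left edge and the top of the step are both sonic at the same energy $\mu_L$, so they share $P_L$ equally. Hence
\begin{equation}
J=P_L/2,\qquad S=P_L/2+P_R,
\end{equation}
where $S$ is the current leaving the right edge.

To the right of the step $\mu_1$ and $\mu_2$ are constant. The pump feeds the streams according to $F_1'=\vartheta P$ and $F_2'=(1-\vartheta)P$. A gain that is constant over one wavelength amplifies both $I_j$ at the same rate and gives $\vartheta=I_1/\bar n$. Energy relaxation from the jet to the pool adds to this share. We only assume that $\vartheta$ is a smooth positive function of the $\lambda_i$, with $\vartheta=O(d_1^2)$ as $d_1\to0$ and $1-\vartheta=O(d_2^2)$ as $d_2\to0$. The last two conditions say that an empty stream is not fed.

We show in Sec.~S4 that \emph{for any such $\vartheta$ a train exists if and only if}
\begin{equation}
U>U_c^{P}=\tfrac32\big(S^{2/3}-J^{2/3}\big),\label{UcP}
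\end{equation}
\emph{and that every train obeys}
\begin{equation}
U-U_c^{P}<h\nu<U+\mu_L .\label{boundP}
\end{equation}
For a centered spot $S=3J$, so $U_c^P=(3^{2/3}-1)\mu_L\simeq1.08\,\mu_L$. In physical units the train disappears when the total injection rate $P_L+P_R$ exceeds
\begin{equation}
P_c=\frac{4}{g\sqrt m}\left[\frac{2U}{3(3^{2/3}-1)}\right]^{3/2}\simeq1.94\,\frac{U^{3/2}}{g\sqrt m}.
\end{equation}
An extinction of the train at high pump power is indeed seen in the simulations of Ref.~\cite{PF}.

\emph{Electric control}.--
Now let the gate switch the step on in a uniform condensate at rest, with chemical potential $\mu=1$, and consider times short compared with the lifetime. This is the setting of the threshold estimate of Ref.~\cite{PF}. A rarefaction wave runs to the left and preserves $\lambda_+=1$. The waves running to the right preserve $\lambda_-=-1$ \cite{GK}.

For a low step these conditions allow a stationary flow. It is lost when the upper side becomes sonic, that is at $u=c=2/3$ and $J=8/27$. The lower side then has $u=2(c-1)$ and $c^2(c-1)=4/27$. Therefore
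\begin{equation}
c=\tfrac13\Big[1+(3+2\sqrt2)^{1/3}+(3-2\sqrt2)^{1/3}\Big]\simeq1.1184,\qquad
U_c=2(c-1)^2+c^2-\tfrac23\simeq0.6123 .\label{Uc}
\end{equation}
The density ratio at threshold is $4/(9c^2)\simeq0.355$, to be compared with the estimate $0.6404$. This limit of stationary flow holds for the full Eq.~(\ref{GP}) and for any monotone step, including an abrupt one (Sec.~S3).

Above $U_c$ the current stays at $8/27$, and the returning characteristic carries $\lambda_1=-1$. The emitted train is then fixed by four equations for the four $\lambda_i$,
\begin{equation}
\lambda_1=-1,\qquad F_1=0,\qquad F_2=\tfrac{8}{27},\qquad \mu_2=\tfrac23+U .\label{gate}
\end{equation}
\emph{These equations have a solution if and only if $U>U_c$, and it is unique. With units restored, its frequency satisfies}
\begin{equation}
\frac{\partial(h\nu)}{\partial U}>1,\qquad \frac{\partial(h\nu)}{\partial\mu}<-\frac13,\qquad U-U_c<h\nu<U-\frac\mu3 .\label{law}
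\end{equation}
\emph{The lower bound is approached at threshold and the upper bound as $U/\mu\to\infty$.}

The frequency is thus known within $0.28\,\mu/h$ at any step height, without solving Eq.~(\ref{gate}). This accounts for the nearly linear tuning reported in Ref.~\cite{PF}. For $U=0.5$ meV and $\mu=0.3$ meV, for example, $\nu$ lies between 76 and 97 GHz.

Near threshold the train consists of isolated solitons of relative depth $\sin^2\phi$ and velocity $u-c\cos\phi$. Here $u$ and $c$ are the lower-side values of Eq.~(\ref{Uc}), and $\phi\in(0,\pi)$ solves
\begin{equation}
u\,(\phi-\sin\phi\cos\phi)=\tfrac23\,c\sin^3\phi .\label{phi}
\end{equation}
This gives $\phi\simeq1.998$, a depth of 83\% and a velocity $0.70\sqrt{\mu/m}$. The onset is linear,
\begin{equation}
h\nu\simeq\frac{\pi}{\phi+\sin\phi}\,(U-U_c)\simeq1.08\,(U-U_c),\label{onset}
\end{equation}
unlike the square-root onset at a narrow obstacle \cite{Pham}. The limit $w/\xi\to\infty$ is taken first here. For $U\gg\mu$ the solitons overlap and the train becomes a shallow interference pattern.

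\emph{Polarization control}.--
The ratios $|\alpha_2|/\alpha_1$ and $H_x/\mu$ are small in Ref.~\cite{PF}. If both couplings are dropped, each spin component responds to the gate separately, with its own chemical potential $\mu_\pm=\alpha_1n_\pm$. Take $\mu_-<\mu_+$. In the window
\begin{equation}
0.612\,\mu_-<U<0.612\,\mu_+
\end{equation}
only the minority component emits a train, which is then made entirely of half-solitons. Above the window both components emit. Integrating the second inequality of (\ref{law}) gives $h(\nu_--\nu_+)>(\mu_+-\mu_-)/3$, so the minority train has the higher frequency.

\emph{Conclusions}.--
We have derived the soliton train emitted by a wide step, its thresholds under optical and electric control, and its frequency law under electric control. Several points remain open. We have not proved that the train is stable or that the dynamics of Eq.~(\ref{spinor}) selects it, and under a pump spot we have proved existence and bounds but not uniqueness. The frequency law does not cover an abrupt step, which can radiate sound upstream. The simulations of Ref.~\cite{PF} use an abrupt step and a sizable reservoir blueshift, so our comparison with them is qualitative.

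\section*{Supplemental material}

We use two known properties of Eq.~(\ref{Whitham}): for distinct $\lambda_i$ one has $v_1<v_2<v_3<v_4$ and $\partial_iv_i>0$ \cite{Kodama,JLM}. We write $p_i=p(\lambda_i)$, and likewise $q_i$ and $(R^2)'_i$.

\emph{S1. Identities and signs}.--
Choose $R\sim\lambda^2$ at infinity, with cuts along $G_1$ and $G_2$. Averages are then loop integrals around the cuts, which also defines them when $f$ has a pole at some $\lambda_i$. Deforming the loops shows that $\langle f\rangle_2-\langle f\rangle_1$ is $k/2$ times the coefficient of $1/\lambda$ in $f/R$ at infinity. Taking $f=1,\lambda,p,q,\lambda p$ gives
\begin{equation}
\langle1\rangle_j=1,\quad a_2-a_1=\tfrac k2,\quad \langle p\rangle_j=\langle q\rangle_j=0,\quad
\bar n=2p(0)-v^2+\tfrac12\sum_i\lambda_i^2 .
\end{equation}
Substitution in Eq.~(\ref{streams}), and an integration by parts for $F_j$, yield
\begin{equation}
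\mu_j=\tfrac12\sum_i\lambda_i^2-v^2+vu_j,\qquad F_j=vI_j+(-1)^j\frac2\pi\int_{G_j}|R|\,d\lambda .\label{muF}
\end{equation}
In particular $\mu_2-\mu_1=kv$.

The average $\tau_i=\langle(\lambda-\lambda_i)^{-1}\rangle_j=2\partial_i\ln L$ is the same for $j=1,2$. Averaging the identity
\[
2R\,\frac{d}{d\lambda}\frac{R}{\lambda-\lambda_i}=2(p-p_i)-\frac{(R^2)'_i}{\lambda-\lambda_i}
\]
gives $\tau_i(R^2)'_i=-2p_i$. Hence $v_i=v-1/\tau_i=q_i/p_i$. Define
\begin{equation}
\eta_i=\lambda_i+1/\tau_i,\qquad \beta_i=\frac{\eta_i-a_1}{a_2-a_1}.
\end{equation}
The number $\eta_i$ is the mean of $\lambda$ over the interval not containing $\lambda_i$, taken with the extra weight $1/|\lambda-\lambda_i|$. Comparing weights gives $a_1<\eta_{3,4}<\lambda_2<\lambda_3<\eta_2<\eta_1<a_2$, so that
\begin{equation}
0<\beta_{3,4}<\beta_2<\beta_1<1 .\label{beta}
\end{equation}

The functions $p/R-1$ and $q/R-2\lambda$ are $O(\lambda^{-2})$ at infinity and have zero loop integrals. For $N=p$ or $q$ this forces
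\[
\partial_i\frac NR=\frac{N(\lambda_i)}{2R}\Big(\frac1{\lambda-\lambda_i}-\tau_i\Big).
\]
Also $2\partial_ia_j=1+(\lambda_i-a_j)\tau_i$. From these relations and Eq.~(\ref{muF}),
\begin{gather}
\partial_iI_1=-p_i\tau_i\beta_i,\qquad \partial_iI_2=-p_i\tau_i(1-\beta_i),\qquad \partial_iu_{1,2}=\tau_i(a_{2,1}-\lambda_i),\nonumber\\
\partial_iF_j=v_i\partial_iI_j,\qquad \partial_i\mu_j=v_i\partial_iu_j .\label{deriv}
\end{gather}
A common shift of the $\lambda_i$ by $\delta/2$ leaves $I_j$ unchanged and raises $u_j$ by $\delta$. Equation (\ref{cons}) therefore follows from Eq.~(\ref{Whitham}).

Equation (\ref{deriv}) also gives
\[
\sum_j(\partial_iI_j\,\partial_lu_j+\partial_iu_j\,\partial_lI_j)=-\tau_i\tau_l\big[p_i(\eta_i-\lambda_l)+p_l(\eta_l-\lambda_i)\big].
\]
For $i=l$ this equals $-2p_i\tau_i$. For $i\ne l$ the bracket is $(p_i-p_l)(\lambda_i-\lambda_l)-\frac12[(R^2)'_i+(R^2)'_l]$. It vanishes because both terms equal $(\lambda_i-\lambda_l)^2(\lambda_i+\lambda_l-v)$. Multiplying by $v_l\,d\lambda_l$ and summing over $l$, we find that for any variation
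\begin{equation}
2v_i\,d\lambda_i=d\mu_2-\beta_i\,d\omega+\frac{(\lambda_i-a_2)\,dF_1+(\lambda_i-a_1)\,dF_2}{p_i}.\label{master}
\end{equation}

We next determine signs. Since $p$ and $q$ have zero averages, each changes sign inside each $G_j$. The $p_i$ therefore have signs $(+,-,-,+)$, and $I_j>0$. There are three cases of interest for the third zero of the cubic $q$.

(a) If $F_1=0$, then $q$ is orthogonal to $1$ and $\lambda$ on $G_1$ and has two zeros inside it. The $q_i$ have signs $(-,-,-,+)$, so $v_1<0<v_2,v_3,v_4$. Moreover $v>0$ by Eq.~(\ref{muF}).

(b) If $v_1=0$, then $q$ changes sign once inside $G_1$, from $+$ to $-$. Hence $F_1>0$.

(c) If $v_2=0$, the change is from $-$ to $+$. Hence $F_1<0$.

Finally we need some bounds. Equation (\ref{wave}) gives $d_1^2+d_2^2\le\bar n\le(d_1+d_2)^2$. By Eq.~(\ref{streams}) both $\mu_j$ are positive, a bound on $\mu_1$ bounds $d_1,d_2,b_1$, and a bound on $\mu_2$ bounds $d_1,d_2,b_2$. On a bounded set, $L\to\infty$ as $\lambda_3-\lambda_2\to0$, so a positive lower bound on $\omega$ keeps $G_1$ and $G_2$ apart. For $v>0$, Eq.~(\ref{muF}) implies
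\begin{equation}
F_2\ge(b_2-\lambda_2)\,d_2^2 .\label{F2}
\end{equation}

\emph{S2. The train on the step}.--
In a steady state $F_j$ and $\mu_j+V$ are constant. At $x_*$ two neighboring $\lambda_i$ must merge. The merger $\lambda_2=\lambda_3$ gives $\omega=0$. The merger $\lambda_3=\lambda_4$ gives $F_2=0$, which contradicts Eq.~(\ref{F2}). So $\lambda_1=\lambda_2$ at $x_*$, and Eq.~(\ref{main}) holds, with $\mu_L$ the upstream energy. It remains to study the surface $\mathcal M=\{F_1=0,\ F_2=J\}$.

A shift of the $\lambda_i$ by $\delta/2$ adds $\delta I_1$ to $F_1$, and a dilation multiplies $F_2>0$ by the cube of its factor. Each choice of the ratios $(\lambda_2-\lambda_1):(\lambda_3-\lambda_2):(\lambda_4-\lambda_3)$ thus occurs exactly once on $\mathcal M$. Hence $\mathcal M$ is a smooth connected surface. By (a) and Eq.~(\ref{master}), the map $\Phi=(\mu_2,\omega)$ is a local diffeomorphism from $\mathcal M$ to the half-plane $\omega>0$.

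Take a sequence that leaves every compact subset of $\mathcal M$ while $\Phi$ converges in this half-plane. By the bounds of Sec.~S1 and by $F_2=J$, each limit point has $\lambda_1=\lambda_2<\lambda_3<\lambda_4$. It is a uniform flow with $\lambda_{4,3}=u/2\pm c$, $uc^2=J$ and $u^2/2+c^2=\mu_2$. With $y=u/2-\lambda_1>c$ one finds
\[
k=2\sqrt{y^2-c^2},\qquad \omega=k(u-y),\qquad v_1=v_2=u-2y+c^2/y .
\]
The second relation is the dispersion law in the definition of $\omega_m$, and the third is its group velocity. Since $v_1<0<v_2$ on $\mathcal M$, this velocity vanishes. Therefore
\begin{equation}
u>c,\qquad \omega=\omega_m(\mu_2),\qquad \lambda_1=-\frac{c^2}{2y}>-\frac c2 .\label{edge}
\end{equation}
The flow at $x_*$ is thus supersonic. A wave-free flow can pass to the supersonic branch only where $V$ is maximal, so $\mu_L=\frac32J^{2/3}$.

The graph of $\omega_m$ cuts the half-plane into $\Omega=\{\mu_2>\mu_L,\ 0<\omega<\omega_m(\mu_2)\}$ and one other connected region. We have just shown that $\Phi$ is proper over each region, so it is a covering over each. The second region contains points with $\mu_2<0$, which are not attained. None of its points is then attained, and since $\Phi$ is open the graph is not attained either. The connected surface $\mathcal M$ therefore covers the simply connected set $\Omega$, and $\Phi:\mathcal M\to\Omega$ is a diffeomorphism.

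By Eq.~(\ref{master}), the profile $\Phi^{-1}(\mu_L-V(x),\omega)$ solves the steady Eq.~(\ref{Whitham}). It tends to the state (\ref{edge}) as $x\to x_*$. This proves the central result.

We also need the limit $\omega\to0$ at bounded $\mu_2$. Every limit point has $\lambda_2=\lambda_3$, because $\omega>0$ both on $\mathcal M$ and at the states (\ref{edge}). Write $\lambda_{4,1}=u/2\pm c$ and $\lambda_2=u/2-c\cos\phi$. Then $k\to0$, and $a_1,a_2,\eta_1$ all tend to $\lambda_2$. Equations (\ref{wave}) and (\ref{muF}) give $J=uc^2$ and $\mu_2=u^2/2+c^2$, while $v_1\to u-c\le0$. The background is thus the subsonic flow with this current and energy.

In this limit $p\to(\lambda-\lambda_2)(\lambda-u/2)$. Substituting $\lambda=u/2-c\cos\theta$ in Eq.~(\ref{muF}) gives
\[
F_1\to\frac{2c^2}{\pi}\int_0^\phi(u-c\cos\theta)\sin^2\theta\,d\theta ,
\]
so $F_1=0$ becomes Eq.~(\ref{phi}). For $u<c$ the root $\phi=0$ is excluded by $v=u-c\cos\phi\ge0$. The integral first decreases and then increases to a positive value at $\phi=\pi$, so it has exactly one other root. The same substitution gives
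\[
L(\lambda_2-a_1)\to\phi,\qquad L(a_2-\lambda_3)\to\pi-\phi,\qquad
L(\eta_1-\lambda_3)\to(1-\cos\phi)\int_\phi^\pi\frac{d\theta}{1-\cos\theta}=\sin\phi .
\]
Since $L(a_2-a_1)=\pi$, we get $L(\lambda_3-\lambda_2)\to0$ and
\begin{equation}
\beta_1\to(\phi+\sin\phi)/\pi .\label{beta0}
\end{equation}

\emph{S3. The gate}.--
Consider first a stationary flow down the step, with uniform states $(u_\mp,c_\mp)$ on the left and on the right and with $u_-\le c_-$. The outgoing waves impose $u_-=2(1-c_-)$ and $u_+=2(c_+-1)$. Conservation of current and energy requires
\[
j=2c_-^2(1-c_-)=2c_+^2(c_+-1),\qquad U=\tfrac12u_+^2+c_+^2-\tfrac12u_-^2-c_-^2 .
\]
As $c_-$ decreases from $1$ to its sonic value $2/3$, both $j$ and $c_+$ increase, and $U$ increases from $0$ to $U_c$. So $U\le U_c$ is necessary.

It is also sufficient, for any monotone step. The amplitude $f=|\psi|$ obeys
\[
\tfrac12f''=\big[B(f)-B(c_-)+V\big]f,\qquad B(f)=\frac{j^2}{2f^4}+f^2 .
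\]
The function $B$ increases on $[c_-,c_+]$, with $B(c_+)-B(c_-)=U$. Since $-U\le V\le0$, the constants $c_-$ and $c_+$ are a lower and an upper solution. There is therefore a solution on the whole line with $c_-\le f\le c_+$. It is convex for $x<0$ and concave for $x>w$. Being bounded, it has limits at $\mp\infty$, and the equation forces these to be $c_\mp$.

We turn to Eq.~(\ref{gate}), where $J=8/27$. On $\mathcal M$, Eq.~(\ref{master}) gives $\partial\lambda_1/\partial\omega=-\beta_1/(2v_1)>0$ at fixed $\mu_2$. As $\omega\to\omega_m$, the limit of $\lambda_1$ exceeds $-1/3$, by Eq.~(\ref{edge}) with $c<2/3$. As $\omega\to0$, it is the invariant $u/2-c$ of the subsonic flow. This invariant decreases with $U$ and equals $-1$ at $U_c$. So $\lambda_1=-1$ has exactly one solution for $U>U_c$ and none otherwise, and $\omega\to0$ as $U\to U_c$.

Along this family Eqs.~(\ref{master}) and (\ref{beta}) give
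\begin{equation}
\frac{d\omega}{dU}=\frac1{\beta_1}>1,\qquad \frac{d\lambda_i}{dU}=\frac{1-\beta_i/\beta_1}{2v_i}>0\quad(i=2,3,4).\label{mono}
\end{equation}
Together with Eq.~(\ref{beta0}), this proves Eq.~(\ref{onset}) and $\omega>U-U_c$.

Let now $U\to\infty$. By Eq.~(\ref{mono}) $\mu_1$ decreases, so $d_1,d_2,b_1$ stay bounded. Then $b_2\to\infty$, and Eq.~(\ref{F2}) gives $d_2\to0$. Let $r_1,r_2\in G_1$ and $r_3\in G_2$ be the zeros of $q$. Their sum is $v=b_1+b_2$, so $r_1+r_2-b_1\to0$.

On the other hand, $(\lambda-r_1)(\lambda-r_2)$ is orthogonal to $1$ and $\lambda$ on $G_1$ with weight $(r_3-\lambda)/|R|$. The ratio of this weight to the Chebyshev weight of $G_1$ tends uniformly to $1$, so $r_1+r_2-2b_1\to0$. Hence $b_1\to0$, which gives $d_1\to1$, $\lambda_2\to1$ and $\bar n\to1$. By Eq.~(\ref{streams}), $\mu_1\to1$.

Thus $\omega-U=\frac23-\mu_1$ increases to $-\frac13$, which is the upper bound in (\ref{law}). With units restored, $h\nu=\mu\,\mathcal F(X)$ where $X=U/\mu$. Therefore $\partial(h\nu)/\partial\mu=\mathcal F-X\mathcal F'<\mathcal F-X<-\frac13$.

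It remains to join the train to the condensate at rest, $\lambda_\pm=\pm1$. By Eq.~(\ref{mono}) and the two limits, $\lambda_2<1<\lambda_4$ for all $U>U_c$. The uniform train fills $0<x/t<v_2$. Beyond it, $\lambda_2$ rises to $\min(\lambda_3,1)$ in a fan $x/t=v_2$. After a plateau, a second fan $x/t=v_3$ follows, with invariants $(-1,1,\lambda,\lambda_4)$ and with $\lambda$ rising from $\max(\lambda_3,1)$ to $\lambda_4$.

Both fans are single valued because $\partial_iv_i>0$. They are correctly ordered: for $\lambda_3>1$ because $v_2<v_3$, and for $\lambda_3\le1$ because their facing edges move at $\lambda_3+(\lambda_4-1)/2$ and $1+(\lambda_4-1)/2$. This completes the solution at long times.

\emph{S4. The pump spot}.--
We first show that every wave with $v_1=0$ and $\omega>0$ satisfies
\begin{equation}
(2\mu_1/3)^{3/2}<F_1+F_2<(2\mu_2/3)^{3/2}.\label{sandwich}
\end{equation}
The set $v_1=0$ is a smooth hypersurface because $\partial_1v_1>0$. On it $v_2,v_3,v_4>0$, and $F_1,F_2>0$ by (b) and Eq.~(\ref{F2}). At fixed $\mu_1$ and $\mu_2$, Eq.~(\ref{master}) with $i=1$ reads
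\[
dF_1=-\frac{a_1-\lambda_1}{a_2-\lambda_1}\,dF_2 ,
\]
and the other three equations determine $d\lambda_{2,3,4}$. Our wave therefore lies on a curve parametrized by $F_2$. Along it, as $F_2$ increases, $F_1$ decreases and $F_1+F_2$ increases.

By the bounds of Sec.~S1, the curve can end only where one of the intervals closes. Toward smaller $F_2$ it ends at $\lambda_3=\lambda_4$, in a uniform sonic flow of energy $\mu_1$ and current $(2\mu_1/3)^{3/2}$. Toward larger $F_2$ it ends at $\lambda_1=\lambda_2$, in a uniform flow of energy $\mu_2$ and current at most $(2\mu_2/3)^{3/2}$. This proves Eq.~(\ref{sandwich}).

At the right edge of the spot $F_1+F_2=S$ and $\mu_2=\mu_L+U$. Hence $0<\mu_1<\frac32S^{2/3}<\mu_L+U$. This gives Eq.~(\ref{boundP}) and shows that (\ref{UcP}) is necessary.

For sufficiency, fix $\omega\in(0,\omega_m(\mu_L+U))$ and start from the wave that leaves the step. With the total current $s=F_1+F_2$ as the coordinate, Eq.~(\ref{master}) becomes
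\begin{equation}
2q_i\,\frac{d\lambda_i}{ds}=\lambda_i-\bar a,\qquad \bar a=a_1+\vartheta\,(a_2-a_1).\label{flow}
\end{equation}
The $\lambda_i$, and hence $s$, stay bounded, and $G_1$ and $G_2$ stay apart. The interval $G_1$ cannot close because $F_1$ increases. Nor can $G_2$, because Eq.~(\ref{F2}) and our assumption on $\vartheta$ give $|dF_2/ds|\le{\rm const}\,F_2$ for small $d_2$. By (c), $v_2$ cannot vanish.

The solution must therefore reach $v_1=0$ at a finite current $\mathcal S(\omega)$. After multiplication by $|v_1|$ the vector field (\ref{flow}) is regular there and points along increasing $\lambda_1$. It crosses $v_1=0$ transversally, so $\mathcal S$ is continuous. The pump problem is the equation $\mathcal S(\omega)=S$.

As $\omega\to0$, Eq.~(\ref{sandwich}) gives $\mathcal S\to[2(\mu_L+U)/3]^{3/2}$. This exceeds $S$ when $U>U_c^P$.

As $\omega\to\omega_m$, the initial $d_1$ tends to zero. While $d_1$ is small we have $\bar a=b_1+O(d_1^2)$. Also $q_1$ and $q_2$ are negative and $O(d_1^2)$, since $q$ has two zeros in $G_1$. Equation (\ref{flow}) then gives $d(d_1^2)/ds\le-C$ for some constant $C>0$. The solution ends before $d_1$ reaches zero, so $\mathcal S\to J<S$.

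By continuity, $\mathcal S(\omega)=S$ for some $\omega$, and a train exists.

\end{document}
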